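# Short Proofs for Lifted Multicut Polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andres, Di Gregorio, Irmai and Lange show that a half-chorded odd cycle inequality defines a facet of the lifted multicut polytope of a connected graph whenever its nodes lie in order on a cycle, and that this condition is necessary if the graph is itself a cycle. We give a short, self-contained proof of this theorem. It uses the cuts of the arcs of a cycle as a basis. In this basis, sufficiency reduces to an arithmetic progression with two zero terms, and necessity to the absence of one basis vector. We also give a direct proof of their totally dual integral description for paths.

## 1 Introduction

A decomposition of a graph divides the nodes into connected sets. It can be encoded by recording, for every pair of nodes, whether the two are separated. The convex hull of these binary vectors is the *lifted multicut polytope* of the graph. For a complete graph, it is the clique partitioning polytope, up to complementing all variables.

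Andres, Di Gregorio, Irmai and Lange [1] study this polytope for general graphs, trees, paths and cycles. Among their many results, we regard as the main one the theorem on *half-chorded odd cycle inequalities* [1, Section 7.4]. It provides facets for arbitrary graphs, including facets of the clique partitioning polytope not known before. Their other central result is a complete description of the polytope for paths [1, Section 6.4].

In this article, we prove both results in full generality by evaluating linear functions on the components of a decomposition instead of on individual pairs. No result of [1] is assumed, and the proofs use only elementary linear algebra and weak duality.

### 1.1 Contributions

- We prove that the half-chorded odd cycle inequalities define facets (Theorem 5). One subtraction eliminates all pairs with a node outside the support of the inequality, for cycles and general graphs at once. One recurrence settles all remaining pairs.
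- We obtain the converse for cycles by observing that one basis vector is never used.
- We prove total dual integrality and completeness of the description for paths from one telescoping sum (Theorem 7).

The statements are those of [1], and the contribution lies in the proofs. We do not revisit the other results of [1], such as those on canonical, tree and star-glider inequalities.

### 1.2 Contents

Section 2 reviews earlier work and attributes the ideas we borrow. Section 3 fixes notation and introduces the basis. Sections 4 and 5 state the results for cycles and for paths. Proofs longer than a few lines are collected in Appendix A.

## 2 Related work

Kernighan [10] decomposes paths optimally by dynamic programming. Martin, Rardin and Campbell [12] turn dynamic programs into linear descriptions. Our proof for paths applies this standard idea, with the value function supplying a dual solution.

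Grötschel and Wakabayashi [8] begin the study of the facets of the clique partitioning polytope. Their 2-chorded cycle inequality on five nodes is the smallest half-chorded odd cycle inequality. Müller and Schulz [13] establish the validity of a class of chorded cycle inequalities that contains all the half-chorded ones. For complete graphs, a facet remains a facet when nodes are added with zero coefficients [7, 6, 4]. This zero-lifting theorem does not cover the sparser graphs considered here, and we do not use it.

In the theory of finite metrics, the cuts of the arcs of a cycle are known as circular splits. Their linear independence and the four-term formula associated with them are classical; see Bandelt and Dress [3] and Chepoi and Fichet [5]. We include the short argument as Lemma 1.

The description for paths is due to Lange and Andres [11] and is presented again in [1]. There, the dual program is written out and reduced by elimination to a totally unimodular system, and completeness is deduced from the theorem of Edmonds and Giles. The interval variables $\lambda_{ij}$ that we use appear in [1], where they relate the problem to sequential set partitioning.

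For the half-chorded odd cycle inequalities, Andres et al. [1] prove validity by Chvátal rounding and characterize the tight vectors separately. For a cycle, they determine the coefficients of a facet in four stages, one of which uses a parity argument along auxiliary cycles. A further construction and an induction extend the result to general graphs. Their proof of necessity combines a case analysis of an intersection inequality with a second rounding argument. From their work we retain the idea of comparing a decomposition that has a path as a component with a refinement of that decomposition.

Irmai, Naumann and Andres [9] characterize the facets of the clique partitioning polytope defined by chorded cycles with any chord length. This gives a second proof for complete graphs, based on zero-lifting and on explicit combinations of tight vectors for each class of chords. Our Lemma 2 is a special case of their description of the tight vectors, for which we give a direct count. Most recently, Andres et al. [2] obtain a totally dual integral description for paths of the related multi-separator polytope.

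## 3 Preliminaries

Let $G=(V,E)$ be a finite, simple, connected graph. A *decomposition* of $G$ is a partition of $V$ into sets that induce connected subgraphs. These sets are its *components*. For a partition $\Pi$ of $V$, define $x^\Pi\in\{0,1\}^{\binom V2}$ by $x^\Pi_{uw}=1$ if and only if $u$ and $w$ lie in different sets of $\Pi$. The *lifted multicut polytope* is
$$
\mathrm{LMC}(G)=\operatorname{conv}\{x^\Pi \mid \Pi \text{ is a decomposition of } G\}.
$$
It contains $x^{\{V\}}=0$. For $\widehat G=(V,E\cup F)$, the polytope $\mathrm{LMC}(G,\widehat G)$ is its projection onto the coordinates in $E\cup F$. The *multicut polytope* is $\mathrm{MC}(G)=\mathrm{LMC}(G,G)$.

For $U\subseteq V$, let $\delta^U$ be the characteristic vector of the pairs with exactly one node in $U$. Thus $\delta^U=\delta^{V\setminus U}$ and $\delta^\emptyset=0$. Every separated pair meets exactly two sets of a partition, so
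$$
2x^\Pi=\sum_{U\in\Pi}\delta^U. \tag{1}
$$

An *arc* of a cycle is the node set of a path in the cycle, or the empty set. The complement of an arc is an arc. An arc is *proper* if it is neither empty nor the whole node set.

**Lemma 1.** *For a cycle with node set $V$, the set $\{\delta^A \mid A \text{ is a proper arc}\}$ is a basis of $\mathbb R^{\binom V2}$.*

*Proof.* The set has $\binom{|V|}{2}$ elements, one for each pair of edges of the cycle. For distinct nodes $u,w$, let $A$ be the node set of a $uw$-path in the cycle. Then
$$
\delta^{A\setminus\{u\}}+\delta^{A\setminus\{w\}}-\delta^{A}-\delta^{A\setminus\{u,w\}}
$$
has value $2$ at $uw$. At any other pair, which misses $u$ or $w$, the terms cancel two by two. All four sets are arcs, so every unit vector lies in the span. ∎

Let $c^\top x\le\beta$, with $\beta\ne0$, be valid for a polytope $Q\subseteq\mathbb R^m$ that contains $0$. A vertex of $Q$ with $c^\top x=\beta$ is called a *root*. Since their hyperplane avoids $0$, roots are affinely independent exactly when they are linearly independent. This gives the usual *facet criterion*: if the roots span $\mathbb R^m$, then the inequality defines a facet, and the converse holds if $\dim Q=m$.

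## 4 Multicuts lifted from cycles

### 4.1 Half-chorded odd cycle inequalities

Let $k=2d+1\geq5$, and let $v\colon\mathbb Z_k\to V$ be injective. We call the nodes $v_i$ *terminals*. The *half-chorded odd cycle inequality* with respect to $v$ is
$$
\sum_{i\in\mathbb Z_k}\bigl(x_{v_iv_{i+d}}-x_{v_iv_{i+1}}\bigr)\le k-3. \tag{2}
$$
As in [1], $v$ is *true to* a cycle $C$ if a traversal of $C$ in one of its two directions meets $v_0,\dots,v_{k-1}$ in this order.

**Notation.** We regard $\mathbb Z_k$ as a cycle with edges $\{i,i+1\}$. The *trace* of a set $U\subseteq V$ is $\{i\mid v_i\in U\}$. The trace of a partition of $V$ is the partition of $\mathbb Z_k$ formed by the non-empty traces of its sets. A partition of $\mathbb Z_k$ is *balanced* if it consists of two arcs of sizes $d$ and $d+1$, or of three arcs of size at most $d$ each.

**Lemma 2.** *For every partition $\Pi$ of $V$, the vector $x^\Pi$ satisfies (2). Equality holds if and only if the trace of $\Pi$ is balanced.*

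*Proof.* See Appendix A.1.

### 4.2 Facets

**Lemma 3.** *If $v$ is true to a cycle $C$ in $G$, then the roots of (2) in $\mathrm{LMC}(G)$ span $\mathbb R^{\binom V2}$.*

*Proof.* See Appendix A.2.

**Lemma 4.** *If $G$ is a cycle and $v$ is not true to $G$, then (2) does not define a facet of $\mathrm{LMC}(G)$.*

*Proof.* See Appendix A.3.

**Theorem 5.** *Let $G=(V,E)$ be a connected graph, let $k\ge5$ be odd, and let $v\colon\mathbb Z_k\to V$ be injective. Then (2) is valid for $\mathrm{LMC}(G)$. It defines a facet if $v$ is true to some cycle in $G$. If $G$ is a cycle, it defines a facet if and only if $v$ is true to $G$.*

*Proof.* Combine Lemmas 2–4 with the facet criterion. ∎

The consequences drawn in [1] for other polytopes follow as well.

**Corollary 6.** *Inequality (2) defines a facet of each of the following polytopes:*

- *(a) $\mathrm{LMC}(G,\widehat G)$, if $v$ is true to a cycle in $G$ and all pairs in (2) are edges of $\widehat G$;*
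- *(b) $\mathrm{MC}(G)$, if all pairs in (2) are edges of $G$, in particular if $G$ is complete;*
- *(c) the convex hull of the vectors $x^\Pi$ for the partitions $\Pi$ of $V$ into at most $r$ sets, for any $r\ge4$.*

*Proof.* The projection of a spanning set is a spanning set, which gives (a). For (b), apply (a) to the cycle with edges $v_iv_{i+1}$. For (c), let $G=C$ be a cycle on all of $V$ to which $v$ is true. Every decomposition used in the proof of Lemma 3 then has at most four components. ∎

## 5 Multicuts lifted from paths

Let $T$ be the path with nodes $V=\{0,\dots,n\}$ in this order, where $n\ge2$. The system considered in [11, 1] is
$$
\begin{aligned}
x_{0n}&\le1,\\
x_{in}&\le x_{i-1,n} && (0<i<n),\\
x_{0i}&\le x_{0,i+1} && (0<i<n),\\
x_{i-1,i+1}&\le x_{i-1,i}+x_{i,i+1} && (0<i<n),\\
x_{i-1,j+1}+x_{ij}&\le x_{i-1,j}+x_{i,j+1} && (0<i<j<n).
\end{aligned}
\tag{3}
$$
Set $x_{ii}=0$, and set $x_{st}=1$ if $s=-1$ or $t=n+1$. For $0\le i\le j\le n$, define the affine function
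$$
\lambda_{ij}(x)=x_{i-1,j}+x_{i,j+1}-x_{ij}-x_{i-1,j+1}.
$$
The inequalities (3) are exactly the inequalities $\lambda_{ij}(x)\ge0$ for $(i,j)\notin\{(0,0),(n,n)\}$.

**Theorem 7.** *The solution set of (3) is $\mathrm{LMC}(T)$. Moreover, (3) is totally dual integral: for every integral $\theta$, the dual of minimizing $\theta^\top x$ subject to (3) has an integral optimal solution.*

*Proof.* See Appendix A.4.

## 6 Conclusion

The components of a decomposition of a cycle or a path are arcs or intervals, and both theorems become simple when expressed in these terms. For cycles, the cuts of arcs form a basis in which every root of a half-chorded odd cycle inequality on $\mathbb Z_k$ involves at most three vectors. For paths, each inequality of the description says that an interval occurs as a component with non-negative weight. A natural next question is whether the basis of arcs also shortens the analysis of the star-glider inequalities of [1].

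## A Proofs

### A.1 Proof of Lemma 2

Let $\pi$ be the trace of $\Pi$. Let $r$ be the number of edges $\{i,i+1\}$ whose ends are separated by $\pi$. Let $h$ be the number of the $k$ pairs $\{i,i+d\}$ whose ends are not separated. The left-hand side of (2) equals $k-h-r$, so (2) states that
$$
r+h\ge3.
$$
This holds strictly if $r\ge4$, and also if $r=0$, since then $h=k\geq 5$. In neither case is $\pi$ balanced. The case $r=1$ cannot occur on a cycle.

Let $r\in\{2,3\}$. The $r$ separated edges divide $\mathbb Z_k$ into $r$ arcs. Any two of these arcs are joined by a separated edge, so they are the sets of $\pi$. A proper arc contains no pair $\{i,i+d\}$ if its size is at most $d$, exactly one if its size is $d+1$, and at least two otherwise.

For $r=3$, the inequality holds, with equality exactly when all three arcs have size at most $d$. For $r=2$, exactly one arc has size greater than $d$. Hence $h\ge1$, with equality exactly when that size is $d+1$. ∎

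### A.2 Proof of Lemma 3

Let $a\in\mathbb R^{\binom V2}$ be orthogonal to every root. We show that $a=0$. Since $v$ is true to $C$, the trace of an arc of $C$ is an arc of $\mathbb Z_k$.

**Step 1: $a_{uw}=0$ whenever $u$ is not a terminal.**

Call a path in $G$ *short* if its intersection with $C$ is empty or is a path with at most $d+1$ terminals. Initial segments of short paths are short.

There is a short $uw$-path. Indeed, take any $uw$-path. If it has more than one node on $C$, let $s$ and $t$ be the first and the last of these. The two $st$-paths in $C$ together contain at most $k+2=2d+3$ terminals, so one of them contains at most $d+1$. Substitute it for the segment from $s$ to $t$.

Now let $P$ be the node set of any short path that starts at $u$. We claim that
$$
\sum_{t\in P\setminus\{u\}}a_{ut}=0. \tag{4}
$$
This is trivial for $P=\{u\}$. Otherwise, let $\ell\le d+1$ be the number of terminals in $P$. The nodes of $C$ outside $P$ form an arc with $k-\ell$ terminals. Divide it into an arc with $d$ terminals and a possibly empty arc with $d+1-\ell$ terminals.

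The set $P$, these arcs, and singletons for all other nodes form a decomposition $\Pi$ of $G$. Its trace consists of arcs of sizes $\ell$, $d$ and $d+1-\ell$, an empty one being omitted, and is therefore balanced. Splitting $P$ into $\{u\}$ and $P\setminus\{u\}$ gives a decomposition $\Pi'$ with the same trace. By Lemma 2, both $x^\Pi$ and $x^{\Pi'}$ are roots. Hence $a^\top(x^{\Pi'}-x^\Pi)=0$, which is (4).

Apply (4) to a short $uw$-path and to the same path without $w$. The difference of the two equations is $a_{uw}=0$.

**Step 2: $a$ vanishes on pairs of terminals.**

By Step 1, we may identify $v_i$ with $i$ and view $a$ as a vector in $\mathbb R^{\binom{\mathbb Z_k}{2}}$. Every balanced partition $\pi$ is the trace of a decomposition of $G$: cut one edge of $C$ between $v_i$ and $v_{i+1}$ whenever $\pi$ separates $i$ and $i+1$, and make the nodes outside $C$ singletons. Thus $a^\top x^\pi=0$ by Lemma 2.

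For $i\in\mathbb Z_k$ and $1\le p\le d$, put
$$
g(i,p)=a^\top\delta^{\{i,\dots,i+p-1\}}.
$$
By (1), the balanced partitions into two and into three arcs give
$$
g(i,d)=0,\qquad g(i,p)+g(i+p,q)+g(i+p+q,r)=0 \tag{5}
$$
for all $i$ and all $p,q,r\in\{1,\dots,d\}$ with $p+q+r=k$.

Taking $r=d$ yields $g(i,p)=-g(i+p,\,d+1-p)$. Applying this twice yields $g(i,p)=g(i+d+1,\,p)$. Since $2(d+1)\equiv1 \pmod k$, the value $g(i,p)$ does not depend on $i$. Denote it by $g_p$.

For $1\le p<d$, compare (5) for the triples $(p,\,d,\,d+1-p)$ and $(p+1,\,d-1,\,d+1-p)$. This gives
$$
g_{p+1}-g_p=g_d-g_{d-1},
$$
so $g_1,\dots,g_d$ is an arithmetic progression. Its last term is $g_d=0$. Its first term is $g_1=-2g_d=0$, by the triple $(1,d,d)$. As $d\ge2$, all terms vanish.

Every proper arc $A$ of $\mathbb Z_k$ has size at most $d$ or has a complement of size at most $d$. Hence $a^\top\delta^A=0$ for all proper arcs, and Lemma 1 gives $a=0$. ∎

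### A.3 Proof of Lemma 4

The polytope $\mathrm{LMC}(G)$ contains $0$ and the vector $\delta^A=x^{\{A,V\setminus A\}}$ for every proper arc $A$ of $G$. By Lemma 1, it is full-dimensional.

As $v$ is not true to $G$, there are terminals $v_i,v_j$ with $j\ne i\pm1$ that are consecutive among the terminals along $G$. Let $A$ be the arc from $v_i$ to $v_j$ that contains no other terminal. Its trace $\{i,j\}$ is not an arc of $\mathbb Z_k$, and so neither is the trace of $V\setminus A$.

By Lemma 2, no decomposition that gives a root has $A$ or $V\setminus A$ as a component. By (1), every root is therefore a combination of the basis vectors of Lemma 1 other than $\delta^A$. The roots do not span $\mathbb R^{\binom V2}$, so (2) does not define a facet. ∎

### A.4 Proof of Theorem 7

Write $[i,j]=\{i,\dots,j\}$. For a decomposition $\Pi$ of $T$, the value $1-x^\Pi_{ij}$ indicates whether $[i,j]$ is contained in a component. By inclusion–exclusion, $\lambda_{ij}(x^\Pi)$ is $1$ if $[i,j]\in\Pi$ and $0$ otherwise. In particular, (3) is valid for $\mathrm{LMC}(T)$.

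Let $\theta\in\mathbb R^{\binom V2}$, and let $\mu$ be the minimum of $\theta^\top x$ over $\mathrm{LMC}(T)$. Give the interval $[i,j]$ the weight $w_{ij}=\sum_{i\le s<t\le j}\theta_{st}$, so that
$$
\theta^\top x^\Pi=w_{0n}-\sum_{[i,j]\in\Pi}w_{ij}.
$$
For $0\le j\le n+1$, let $\varphi_j$ be the maximum total weight of a partition of $\{0,\dots,j-1\}$ into intervals. Then $\varphi_0=\varphi_1=0$ and $\mu=w_{0n}-\varphi_{n+1}$, and
$$
y_{ij}:=\varphi_{j+1}-\varphi_i-w_{ij}\ge0\qquad(0\le i\le j\le n).
$$
Now raise $\varphi_n$ to the value $\varphi_{n+1}$, which is at least $\varphi_n$ because $w_{nn}=0$, and update $y$ accordingly. This makes $y_{nn}=0$ and decreases no other entry. As $n\ge2$, we still have $y_{00}=0$.

For every decomposition $\Pi$, the sum $\sum_{[i,j]\in\Pi}y_{ij}$ telescopes to $\varphi_{n+1}-\sum_{[i,j]\in\Pi}w_{ij}$. Therefore
$$
\theta^\top x-\mu=\sum_{(i,j)\notin\{(0,0),(n,n)\}}y_{ij}\,\lambda_{ij}(x) \tag{6}
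$$
holds for every $x=x^\Pi$.

These points span $\mathbb R^{\binom V2}$ affinely. Indeed, the decomposition into singletons has $\mathbf 1-x^\Pi=0$. If $[i,j]$ is the only component that is not a singleton, then $\mathbf 1-x^\Pi$ is the characteristic vector of the pairs in $[i,j]$. The latter vectors form a unitriangular matrix when the intervals are ordered by length. As both sides of (6) are affine, (6) holds for all $x$.

By (6), every solution of (3) satisfies $\theta^\top x\ge\mu$. Since $\theta$ is arbitrary, (3) describes $\mathrm{LMC}(T)$. Comparing the linear and the constant parts of (6) shows that $y$ is a feasible dual solution of value $\mu$. It is thus optimal, and it is integral whenever $\theta$ is. ∎
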